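# A sound-speed threshold for dark matter cores at the galactic center

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider horizonless dark matter cores with an arbitrary density profile as alternatives to the black hole at the galactic center. Simulations show that such an object can display a dark central region when accretion stalls at an off-center maximum of the orbital frequency. We prove that a static fluid core has no such maximum if its sound speed satisfies $c_s^2\le c^2/5$, and that the constant is optimal. For every larger bound there are radially stable cores in which the maximum has exactly the apparent size of the Schwarzschild shadow. With $c_s^2<c^2/3$ they can also be exactly Schwarzschild down to the innermost stable circular orbit, at 0.25 astronomical units. For collisionless particles with isotropic or radially biased distributions that decrease with energy, we obtain a sharp threshold on the central redshift. Finally, we bound from below the central brightness of any transparent core under spherical accretion.

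## 1 Introduction

Galaxies contain two components that we know only through their gravity and their surroundings: a supermassive compact object at the center and a halo of dark matter (DM). It is natural to ask whether the first can be made of the second. The best test case is Sagittarius A\* (Sgr A\*), of mass $M\approx4.2\times10^6M_\odot$, for which $GM/c^2\approx0.0415$ astronomical units (AU).

Several horizonless models have been proposed. In the Ruffini–Argüelles–Rueda (RAR) model a degenerate fermion core replaces the black hole (Ruffini et al. 2015) and fits the orbit of the star S2 (Becerra-Vergara et al. 2020). Boshkayev & Malafarina (2019, hereafter BM) used a perfect fluid with an exponential density profile. They found that its orbits cannot be told from those of Schwarzschild beyond about 100 AU, and they proposed horizon-scale imaging as the next test.

The data now reach much further in. The star S301 passes at about 12 AU (Abd El Dayem et al. 2026), and infrared flares circle at about $9GM/c^2$ (GRAVITY Collaboration 2023). The Event Horizon Telescope (EHT) sees a ring with a dim interior, whose size is within about 10 per cent of the black hole prediction (EHT Collaboration 2022a,b). A viable core must therefore account for a ring as well as for orbits.

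A dynamical mechanism for such a ring was found by Olivares et al. (2020). Accretion is driven by the magnetorotational instability, which requires the orbital frequency $\Omega$ to decrease outwards (Balbus & Hawley 1991). In their boson star simulations the gas stalls in a torus where $\Omega$ has an off-center maximum, and it fills the center when there is none. Their dark regions were smaller than a black hole shadow. Herdeiro et al. (2021) found Proca stars with larger ones, and Jaramillo et al. (2026) obtained dark regions of comparable size in simulations of Q-stars.

These results are numerical and concern particular models. To our knowledge there is no general relativistic criterion that says which matter admits the maximum. In Newtonian gravity $\Omega^2$ is proportional to the mean enclosed density, so a maximum needs a density inversion (see Bambi et al. 2025). For RAR cores, Pelle et al. (2024) computed thin-disc images and Bors & Stańczy (2026) bounded the compactness analytically.

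In the present work we find the criterion for all fluid cores and show that it is sharp. This extends the comparison made by BM from one profile to every profile, and from stellar orbits to the ring. Our proofs concern the geometry. The link between a maximum of $\Omega$ and a stalled torus is taken from the simulations above.

In section 2 we derive an exact formula for the slope of the rotation curve and obtain the threshold. In section 3 we construct stable cores above it. In section 4 we treat the BM model, collisionless particles and spherical accretion. Section 5 discusses the scope of the results. From now on $G=c=1$.

## 2 Rotation curves inside a dark matter core

We write the static, spherically symmetric line element as

$$ds^2=N^2dt^2-\frac{dr^2}{Z}-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad Z=1-\frac{2m(r)}{r}. \tag{1}$$

The center is regular, $Z>0$, and $N\to1$ at infinity. The energy density $\rho\ge0$, radial pressure $P\ge0$ and tangential pressure $P_\perp$ are bounded and piecewise continuously differentiable, with $P$ continuous and $\rho(0)>0$.

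Let $\mu=\rho+P$ and $\Delta=P_\perp-P$, and let a dot denote $r\,d/dr$. Einstein's equations are

$$\dot m=4\pi r^3\rho,\qquad V\equiv\frac{\dot N}{N}=\frac{m+4\pi r^3P}{rZ},\qquad \dot P=-\mu V+2\Delta . \tag{2}$$

Here $V>0$ is the squared speed of a circular orbit measured by a static observer. The frequency of that orbit is given by

$$\Omega^2=\frac{VN^2}{r^2}=\frac{d(N^2)}{d(r^2)}. \tag{3}$$

We call a local maximum $r_*>0$ of $\Omega$ a *stalling radius*. We measure its apparent size by $b_*=r_*/N(r_*)$, the impact parameter of a light ray tangent to the sphere $r=r_*$. The Schwarzschild shadow has impact parameter $3\sqrt3M$.

To compute the slope of $\Omega$ we introduce

$$q=\frac{N}{\sqrt Z},\qquad k=\frac{4\pi r^2\mu}{Z},\qquad \bar\rho=\frac{3m}{4\pi r^3},\qquad D=\mu V+\rho-\bar\rho .$$

Equations (2) and (3) give

$$\dot q=kq,\qquad \dot{\bar\rho}=3(\rho-\bar\rho),\qquad \Omega^2=4\pi q^2\left(\frac{\bar\rho}{3}+P\right),\qquad k\left(\frac{\bar\rho}{3}+P\right)=\mu V .$$

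Differentiating the third relation, we obtain

$$r\frac{d\Omega^2}{dr}=4\pi q^2\left(2\mu V+\rho-\bar\rho+\dot P\right)=4\pi q^2(D+2\Delta). \tag{4}$$

Since $V=r^2\Omega^2/N^2$, this also yields $\mu\dot V=2\mu V(1-V)+k(D+2\Delta)$. Therefore

$$\dot D=V(\dot\rho+\dot P)+\mu\dot V+\dot\rho-3(D-\mu V)=(k-3)D+S,$$

where

$$S=(1+V)\dot\rho+(5-3V)\mu V+2(V+k)\Delta . \tag{5}$$

The integrating factor is $r^3/q$, and $r^3D/q$ vanishes at the center. We arrive at

$$r\frac{d\Omega^2}{dr}=4\pi q^2\left[2\Delta+\frac{q}{r^3}\int_0^r\frac{S(r')}{q(r')}\,r'^2\,dr'\right]. \tag{6}$$

At a jump of the density, $D$ changes by $1+V$ times the jump. Equation (6) thus holds across phase boundaries and at the surface if $\dot\rho$ is read as a distribution.

For a perfect fluid $\Delta=0$ and $\dot P=-\mu V$. With $c_s^2=dP/d\rho$ taken along the core,

$$S=\mu V\left[5-3V-\frac{1+V}{c_s^2}\right]. \tag{7}$$

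If $0<c_s^2\le1/5$, then $S\le-8\mu V^2$. This is negative near the center and nowhere positive. Downward jumps of $\rho$ only lower the integral in (6) further. We have proved the following.

**Result 1.** *In a perfect-fluid core with non-increasing density and $c_s^2\le1/5$, the frequency $\Omega$ decreases strictly at all $r>0$. There is no stalling radius, whatever the profile, compactness or central redshift.*

The result also covers convectively stable fluids whose adiabatic sound speed obeys the bound, because their equilibrium slope $dP/d\rho$ is no larger.

Equation (7) gives a finer statement. If $c_s^2\le(1+V)/(5-3V)$ on $(0,r)$, with $V<5/3$, then $d\Omega/dr\le0$ at $r$. Equality forces $S=0$, and hence constant $\Omega$, on the whole interval. By (3), $N^2$ is then linear in $r^2$, which is solution IV of Tolman (1939).

Conversely, if $c_s^2>1/5$ at the center, then $S>0$ there and $\Omega$ initially rises. Since $\Omega\to0$ at infinity, a stalling radius must exist.

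## 3 A model for a core with a ring of the size of the shadow

We now show that above the threshold the stalling radius can be given the correct size in a stable core. We start from the borderline solution, in which $\Omega$ is constant, and deform it so that a maximum appears at a chosen place.

Set $x=r^2$ in an arbitrary unit of length, let a prime denote $d/dx$, and put $u=2m/r^3$. For a perfect fluid, equations (2) are equivalent to

$$(N+2xN')u'+(2N'+4xN'')u=4N'', \tag{8}$$

$$Z=1-xu,\qquad 8\pi\rho=3u+2xu',\qquad 8\pi P=\frac{4ZN'}{N}-u . \tag{9}$$

Once $N$ is chosen, (8) is a linear equation for $u$ that is regular at $x=0$ (Tolman 1939; Buchdahl 1959). We take

$$N^2=B^2\left[1+x-\epsilon(x-x_*)^3\right],\qquad u(0)=1+\kappa,\qquad 0<\kappa<1 . \tag{10}$$

The surface $r=R$ is the first zero $x=X$ of the pressure. There we attach the Schwarzschild metric of mass $M=m(R)$, and we fix $B$ by $N(R)^2=1-2M/R$.

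For $\epsilon=0$ the solution is

$$u=\frac{1+\kappa+\kappa x}{1+2x},\qquad Z=\frac{(1+x)(1-\kappa x)}{1+2x},\qquad V=\frac{x}{1+x},$$

$$8\pi P=\frac{3\kappa(X-x)}{1+2x},\qquad 8\pi\mu=\frac{2(2+\kappa)(1+x)}{(1+2x)^2},\qquad c_s^2=\frac{1+2x}{5+2x}, \tag{11}$$

with $\kappa=1/(1+3X)$. Both $P'$ and $\rho'$ are strictly negative on $[0,X]$, and $\rho(X)>0$. At the surface $V=M/(R-2M)$, so

$$\frac RM=3+\frac1X,\qquad \max c_s^2=\frac{R-M}{5R-13M}. \tag{12}$$

For small $\epsilon$ the solution of (8) depends smoothly on $(x,\kappa,x_*,\epsilon)$. The zero of $P$ is simple, so it persists. Both $\rho$ and $P$ remain strictly decreasing, and they define a smooth barotropic equation of state whose sound speed is uniformly close to that in (11). Also $V<1$ everywhere when $R>5M$, so there is no light ring.

By (3) and (10), inside the core

$$\Omega^2=B^2\left[1-3\epsilon(x-x_*)^2\right], \tag{13}$$

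and this joins continuously to $M/r^3$ outside. For $\epsilon>0$ and $0<x_*<X$, the point $x_*$ is therefore the only stalling radius.

It remains to place it. Consider the map $(\kappa,x_*)\mapsto(R/M,\,b_*/M)$ at $\epsilon=0$, with $b_*=\sqrt{x_*}/N(x_*)$.

- By (12), the first component depends only on $\kappa$ and has non-zero derivative.
- At fixed $\kappa$, the second is a positive multiple of $\sqrt{x_*/(1+x_*)}$ and has positive derivative.

The Jacobian is thus non-singular. As $x_*$ runs over $(0,X)$, $b_*$ covers the interval from $0$ to $R/\sqrt{1-2M/R}$. This interval contains $3\sqrt3M$ for every $R>3M$. By the implicit function theorem, for all small $\epsilon>0$ we can give $R/M$ any prescribed value above 5 and at the same time have $b_*=3\sqrt3M$ exactly. The unit of length then fixes $M$.

We turn to stability. For a radial displacement $\delta r$, let $\zeta=r^2\delta r/N$, so that $\zeta=O(r^3)$ at the center. The squared frequencies of adiabatic radial oscillations are the stationary values of a quotient (Chandrasekhar 1964; Misner, Thorne & Wheeler 1973, chapter 26). Its denominator is $\int_0^R\mu NZ^{-3/2}r^{-2}\zeta^2dr$ and its numerator is

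$$\mathcal E=\int_0^R\frac{\Psi}{r^4}\left(c_s^2\dot\zeta^2-U\zeta^2\right)dr,\qquad \Psi=\frac{\mu N^3}{\sqrt Z},\qquad U=4V+V^2-\frac{8\pi r^2P}{Z}. \tag{14}$$

We use the classical device of completing the square. Put $\psi=\dot\Psi/\Psi$. For any smooth function $T$, integration of $d(\Psi r^{-3}T\zeta^2)/dr$ gives

$$\mathcal E=\int_0^R\frac{\Psi}{r^4}\left[c_s^2\left(\dot\zeta-\frac{T\zeta}{c_s^2}\right)^2+H\zeta^2\right]dr+\left.\frac{\Psi T\zeta^2}{r^3}\right|_{R}, \tag{15}$$

$$H=-\dot T+(3-\psi)T-\frac{T^2}{c_s^2}-U .$$

All squared frequencies are positive if $H>0$ on $[0,R]$ and $T(R)>0$.

Take $\epsilon=0$ and $R>5M$, so that $X<1/2$. We choose $T=\tfrac12-2x^2$, which is positive on $[0,X]$ and has $-\dot T=8x^2$. From (11), $\Psi\propto(1+x)^2(1+2x)^{-3/2}(1-\kappa x)^{-1/2}$. Since $x\le X$,

$$\psi=\frac{4x}{1+x}-\frac{6x}{1+2x}+\frac{x}{1+3X-x}\le\frac{x(3x-1)}{(1+x)(1+2x)} .$$

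Hence $\psi\le0$ for $x\le1/4$, and $\psi\le1/12$ throughout. For $x\le1/2$ we also have

$$\frac1{c_s^2}=5-\frac{8x}{1+2x}\le5-4x,\qquad U\le4x-\frac{3x^2}{1+x}\le4x-2x^2 .$$

For $x\le1/4$ we have $T^2\le\tfrac14-\tfrac74x^2$, so $T^2/c_s^2\le\tfrac54-x-7x^2$ and

$$H\ge11x^2-3x+\tfrac14 .$$

For $1/4\le x\le1/2$ we have $T\le3/8$ and $1/c_s^2\le4$, so $(3-\psi)T-T^2/c_s^2\ge\tfrac{17}{12}T$ and

$$H\ge\tfrac{43}{6}x^2-4x+\tfrac{17}{24}.$$

Both quadratics have negative discriminant, so $H>0$ on $[0,X]$. The inequalities $H>0$ and $T(R)>0$ are strict on a compact interval, and they survive for small $\epsilon$. This completes the construction.

**Result 2.** *Let $M>0$, $R>5M$ and $w>(R-M)/(5R-13M)$. There is a barotropic perfect-fluid core of mass $M$ and radius $R$, with $\rho>P\ge0$ and $0<c_s^2<w$, such that:*

1. *the metric is exactly Schwarzschild for $r\ge R$, and there is no horizon or light ring;*
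2. *it is linearly stable to radial perturbations;*
3. *it has exactly one stalling radius, and $b_*=3\sqrt3M$.*

The bound on $w$ tends to $1/5$ as $R/M\to\infty$. Together with Result 1 this gives the threshold. *Fluids with $0<c_s^2\le w$ can form a radially stable core with a stalling radius of the size of the shadow if and only if $w>1/5$.*

Table 1 lists some cases. In the first, every geodesic that stays outside 0.23 AU is exactly that of the black hole, including the innermost stable circular orbit at $6M$.

| $R/M$ | $R$ (AU) | Sufficient bound on $c_s^2$ | Orbits reproduced exactly |
|---|---|---|---|
| 5.5 | 0.23 | any $w>9/29\approx0.310$ | S2, S301, flares, all stable circular orbits |
| 8 | 0.33 | any $w>7/27\approx0.259$ | S2, S301, flares |
| 100 | 4.2 | any $w>99/487\approx0.203$ | S2, S301 |

*Table 1. Cores given by Result 2 for the mass of Sgr A\*. All have $b_*=3\sqrt3M$.*

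The maximum (13) is shallow, because the construction stays close to the borderline solution. Stiffer cores have a pronounced one. As an example take solution VII of Tolman (1939), with $\rho\propto1-r^2/R^2$, at $R=4M$. Defining $\sinh\eta=(5-6r^2/R^2)/\sqrt{23}$, the matched solution is

$$N=\sqrt{\tfrac7{12}}\,\sin\frac{\eta_0-\eta}{2},\qquad \Omega^2\propto\frac{\sin(\eta_0-\eta)}{\cosh\eta},$$

where $\eta_0=2\arctan\sqrt6-\operatorname{arsinh}(1/\sqrt{23})\approx2.159$.

The only maximum satisfies $\cot(\eta_0-\eta)=-\tanh\eta$, which gives $\eta\approx0.303$. Then $r_*\approx3.07M$, $b_*\approx5.01M$ and $\Omega(r_*)\approx1.18\,\Omega(0)$. The size is within 4 per cent of the shadow. This solution is known to be causal for $M/R<0.2698$ and, numerically, radially stable for $M/R<0.3428$ (Lattimer & Prakash 2001; Posada et al. 2021).

## 4 Distinguishing dark matter cores from a black hole

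**The exponential sphere.** BM take $\rho=\rho_0e^{-\xi}$ with $\xi=r/r_0$, and the pressure vanishes at the outer boundary, which may be at infinity. Put $M=8\pi r_0^3\rho_0$ and $C=M/r_0$. The mass function is $m=MF(\xi)$, with $F(0)=0$ and $dF/d\xi=\xi^2e^{-\xi}/2$.

The bounds $\xi e^{-\xi}\le1/e$ and $\xi^2e^{-\xi}\le4/e^2$ give $F\le\xi^2/(4e)$ and $F\le2\xi/e^2$. Wherever $P\le\rho/5$, it follows that

$$c_s^2=\frac{\mu V}{\xi\rho}\le\frac{6C}{5Z}\left(\frac F{\xi^2}+\frac{\xi e^{-\xi}}{10}\right)\le\frac{21\,C}{50\,e\,(1-4C/e^2)} . \tag{16}$$

For $C\le3/4$ the right-hand side is below $0.196$.

We must still check that $P<\rho/5$ at all $r>0$. By (16), at any zero of $\rho-5P$ its logarithmic radial derivative $\dot\rho-5\dot P=\dot\rho(1-5c_s^2)$ is negative. So if $\rho-5P$ were non-positive somewhere, it would be negative at all larger radii. There $-\dot P\le6PV$, so $PN^6$ would be non-decreasing. As $N\le1$, the pressure could not tend to zero, which is a contradiction.

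Result 1 therefore applies to every exponential sphere with $r_0\ge4M/3$. The three cores of BM have $r_0\approx70M$, $31M$ and $4.2M$, and none of them has a stalling radius.

**Collisionless particles.** Weakly interacting particles are described by a distribution function $f(E,L)\ge0$ and need not have isotropic pressure. We set the particle mass to one. A particle with local momentum $(p_r,\mathbf p_\perp)$, Lorentz factor $\gamma$ and velocity $\mathbf v=\mathbf p/\gamma$ has $E=N\gamma$ and $L=rp_\perp$. The sources are

$$\rho=\int f\gamma\,d^3p,\qquad P=\int f\gamma v_r^2\,d^3p,\qquad 2P_\perp=\int f\gamma v_\perp^2\,d^3p .$$

We assume that $f$ is Lipschitz and piecewise smooth, non-increasing in both $E$ and $L$, and zero for $E\ge E_0$. This includes the King, Michie and RAR distributions. Define the non-negative measures

$$d\mathcal A=-\gamma E\,\partial_Ef\,d^3p,\qquad d\mathcal G=-\gamma L\,\partial_Lf\,d^3p,$$

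with total masses $\mathcal A$ and $\mathcal G$. Differentiating $\rho$ at fixed local momentum gives

$$\dot\rho=-V\mathcal A-\mathcal G. \tag{17}$$

In momentum space,

$$p_r\frac{\partial f}{\partial p_r}=v_r^2E\,\partial_Ef,\qquad p_\perp\frac{\partial f}{\partial p_\perp}=v_\perp^2E\,\partial_Ef+L\,\partial_Lf .$$

We multiply each identity by $\gamma$ and integrate by parts. We then do the same with $\gamma v_r^2$ times the second minus $\gamma v_\perp^2$ times the first. The three results are

$$\mu=\int v_r^2\,d\mathcal A,\qquad 2(\rho+P_\perp)=\int v_\perp^2\,d\mathcal A+\mathcal G,\qquad 2\Delta=-\int v_r^2\,d\mathcal G . \tag{18}$$

In particular $\Delta\le0$.

Suppose now that $E_0/N(0)\le\sqrt{5/2}$. Since $N$ increases outwards, every particle has $v^2\le3/5$. Adding the first two relations in (18) and using the third,

$$3\mu=\int v^2d\mathcal A+\mathcal G-2\Delta\le\tfrac35\mathcal A+\tfrac85\mathcal G .$$

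Where $V\le5/3$, substitution into (5) gives

$$S\le-\tfrac85V^2\mathcal A-\tfrac1{15}\left(24V^2-25V+15\right)\mathcal G . \tag{19}$$

The quadratic has negative discriminant and so is positive. Where $V>5/3$, equation (5) gives directly $S\le-(1+V)(V\mathcal A+\mathcal G)$. By (18), $\mathcal A>0$ wherever there is matter, so $S<0$ there. Both terms in (6) are then non-positive, and the integral is strictly negative.

**Result 3.** *A collisionless core with $f$ non-increasing in $E$ and $L$ has no stalling radius if $E_0/N(0)\le\sqrt{5/2}$. For bound particles, $E_0\le1$, this holds whenever the central redshift is at most $\sqrt{5/2}-1\approx0.58$.*

The constant $\sqrt{5/2}$ is sharp. The fully degenerate Fermi gas is a perfect fluid with $c_s^2=v_F^2/3$, where $v_F$ is the Fermi velocity, and $E_0/N(0)$ is the central Fermi Lorentz factor. By section 2 it has a stalling radius if and only if that factor exceeds $\sqrt{5/2}$. The condition $c_s^2(0)>1/5$ persists when the step in $f$ is slightly smoothed, so the constant is also sharp within our class.

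This threshold corresponds to a central Fermi momentum of $\sqrt{3/2}\approx1.22$ times the particle mass. The maximum mass is already reached at about $0.8$ (Oppenheimer & Volkoff 1939). Hence *no degenerate fermion core on the stable branch has a stalling radius, for any particle mass.*

Monotonicity in $L$ cannot be dropped. A uniform cluster of circular orbits has $P=0$ and $\Omega^2=4\pi q^2\rho/3$, which increases outwards.

**Spherical accretion.** If the gas does not rotate, the black hole still casts a shadow (Falcke et al. 2000; Narayan et al. 2019). We show that no transparent core reproduces a sufficiently deep one, whatever its equation of state.

Consider a steady, optically thin, spherical flow in the metric (1). Let $\beta(r)$ be its radial velocity relative to static observers and $\gamma_g$ its Lorentz factor. In its rest frame it emits isotropically with emissivity $j(r)\nu^{-\alpha}$, where $n=2+\alpha>0$.

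A ray of impact parameter $b$ meets the sphere $r$ at an angle $\chi$ to the radial line, with $\sin\chi=b/s$ and $s=r/N$. It crosses that sphere at most once inwards and once outwards, and only if $s>b$. The frequency ratios at the two crossings are $g=N/[\gamma_g(1\pm\beta\cos\chi)]$. At unit observed frequency, each crossing contributes $jg^nN\,dr/(\sqrt Z\cos\chi)$ to the intensity $I(b)$.

The sum $(1+\beta\cos\chi)^{-n}+(1-\beta\cos\chi)^{-n}$ is an even convex function of $\cos\chi$, so it is largest for the radial ray. That ray crosses every sphere twice, because the core is transparent. Therefore

$$I(0)=\int_0^\infty J\,dr,\qquad I(b)\le\int_{s>b}\frac{J\,dr}{\sqrt{1-b^2/s^2}}, \tag{20}$$

where

$$J=\frac{jN^{n+1}}{\gamma_g^n\sqrt Z}\left[(1+\beta)^{-n}+(1-\beta)^{-n}\right]\ge0 .$$

Put $b=b_0\sec\vartheta$ and integrate over $\vartheta$. For $s>b_0$, with $\cos\vartheta_s=b_0/s$, the kernel gives

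$$\int_0^{\vartheta_s}\frac{\cos\vartheta\,d\vartheta}{\sqrt{\sin^2\vartheta_s-\sin^2\vartheta}}=\frac\pi2 .$$

Exchanging the two integrations, we obtain the last result.

**Result 4.** *For every transparent static spherical core with such a flow, and every $b_0>0$,*

$$I(0)\ge\frac2\pi\int_0^{\pi/2}I(b_0\sec\vartheta)\,d\vartheta . \tag{21}$$

The inequality involves only the image. It is an equality for static gas confined to $s>b_0$ around a core without light rings. In flat space it is the familiar limit on the limb brightening of a transparent shell (e.g. Rothenflug et al. 2004).

A black hole can violate it. For static gas confined to $r>3M$ in the Schwarzschild metric, and $b_0=3\sqrt3M$, the left-hand side is exactly half the right-hand side, because the far side of the flow is hidden.

For a transparent core, a ring of uniform brightness between $b_1$ and $b_2$ requires a central brightness of at least $(2/\pi)\arccos(b_1/b_2)$ times that of the ring. This fraction is $0.64$ when the width is 30 per cent of the mean diameter.

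## 5 Discussion and Conclusion

We determined which fluid DM cores have the orbital structure needed to stall an accretion flow. None does if $c_s^2\le1/5$. For any larger bound there are radially stable cores whose stalling radius has exactly the apparent size of the Schwarzschild shadow. The agreement that BM found beyond 100 AU can thus be extended, within the same class of matter, to exact agreement down to the innermost stable circular orbit together with a ring of the right size.

The price is a sound speed above $0.447c$ somewhere in the core. The exponential cores of BM and the degenerate fermion cores on the stable branch fall below this value. Collisionless cores that satisfy Result 3 fail in the same way.

The results have four limits.

- We have not simulated the accretion flow. The quantity $b_*$ is a geometric measure of the ring, and the observed size also depends on the inclination and thickness of the torus. How pronounced a maximum must be to stall the gas is a question for magnetohydrodynamics.
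- The absence of a stalling radius rules out this mechanism only. Pelle et al. (2024) obtain a central depression around fermion cores from the emission profile of a thin disc, which our results do not exclude.
- Our stability proof is linear and radial, and the cores do not rotate.
- Inequality (21) assumes spherical emission. Applying it to EHT data would require modelling the beam and the departures from symmetry.

If observations confirm that the dim interior of the ring is depleted of gas, a static fluid core that produces it by stalling must be made of matter stiffer than $c_s^2=1/5$.
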